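# Hankel transforms for the Kuznetsov formula: symmetric powers and the limits of abelian formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the "beyond endoscopy" program, the functional equation of an $L$-function should come from a Poisson summation formula for a Hankel transform, an operator on the Kuznetsov formula which acts on Bessel distributions by gamma factors. For the standard and symmetric square $L$-functions, Jacquet and Sakellaridis wrote this operator as a composition of abelian Fourier transforms and of factors that are trivial on rational points. It has been hoped that this structure persists for other $L$-functions.

We show that it does not. Over $\mathbb R$ and $\mathbb C$, the Hankel transform of $\mathrm{Sym}^n$ is not a composition of any number of such unitary operators when $n\ge4$ for $\mathrm{PGL}_2$, or $n\ge 8$ for $\mathrm{SL}_2$. Over $\mathbb C$ both bounds are sharp. The proof rests on a convexity theorem for the local monodromy of connections on the projective line under iterated convolutions.

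## 1. Introduction

### 1.1. Functoriality

The Hankel transform attached to a representation $r$ of the dual group multiplies each Bessel distribution by the local gamma factor of $r$. Averaged over the automorphic spectrum, the functional equation of $L(r)$ says that the product of these local operators preserves the sum over rational orbits. Suppose that the Hankel transform is a composition of Fourier transforms, rational changes of variables, and factors that are trivial on rational points. One can then try to prove the functional equation by applying the ordinary Poisson formula once for each Fourier transform. For the symmetric powers of $\mathrm{GL}_2$, this would be a route towards functoriality.

Such compositions were found by Jacquet [J] for the standard representation of $\mathrm{GL}_n$, and by Sakellaridis [S1, S2] for the symmetric square. The transfer operators of spherical varieties of rank one have the same form [S3]. Trace formula proofs of functional equations have been given for the standard $L$-function of $\mathrm{GL}_2$ [H, Li] and for its symmetric square [DW]. Sakellaridis singles out the structure of these operators as the main open problem of [S1, §1.6], and expresses in [S2, §6.2] the hope that it extends to other $L$-functions. For general $r$, Luo and Ngô [LN] have given an explicit kernel on $\mathrm{GL}_2$, but this is an integral formula and does not provide a factorization.

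In this paper we decide, at a complex place and in rank one, exactly when a unitary factorization exists. The negative half of the answer also holds at a real place.

### 1.2. Overview

Throughout, $F$ is $\mathbb R$ or $\mathbb C$, and $G$ is $\mathrm{PGL}_2$ or $\mathrm{SL}_2$. The regular orbits of the Kuznetsov formula are parametrized by $F^\times$, and the square-integrable half-densities on them form the space $L^2(F^\times)=L^2(F^\times,d^\times x)$.

We identify the dual torus with $\mathbb G_m$, so that the weights of an algebraic representation $r$ of $\check G$ are integers. Let $k(r)$ be the largest weight. Thus $k(\mathrm{Sym}^n)=n$ for $\mathrm{PGL}_2$, and $k(\mathrm{Sym}^n)=n/2$ for $\mathrm{SL}_2$ and $n$ even.

For $s\in i\mathbb R$, the *Hankel transform* $\mathcal H_{r,s}$ is the unitary operator on $L^2(F^\times)$ which acts on the Bessel distributions of tempered representations by
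$$\mathcal H_{r,s}^*J_\pi=\gamma(\pi,r,\tfrac12+s,\psi)\,J_\pi .$$
In [S1, S2] the group is enlarged by a central $\mathbb G_m$, and the Hankel transform commutes with it. Our operator is the component at an unramified central character.

**1.2.1. Definition.** An operator on $L^2(F^\times)$ is *abelian* if it belongs to the group generated by the following unitary operators.

* **(A)** Changes of variable $\varphi\mapsto |xg'(x)/g(x)|^{1/2}\varphi(g(x))$, with $g\in\mathrm{PGL}_2(F)$.
* **(B)** Multiplication by correction factors $c(x)\psi(f(x))\prod_i\chi_i(f_i(x))$. Here $f\in F(x)$, $f_i\in F(x)^\times$, the $\chi_i$ are unitary characters of $F^\times$, and $c$ is unimodular and locally constant outside a finite set.
* **(C)** Multiplicative Fourier convolutions
$$\mathscr F_{a,\beta}\varphi(x)=\int_{F^\times}\varphi(b^{-a}x)\,\psi(b)\beta(b)|b|^{1/2}\,d^\times b,$$
with $a$ a non-zero integer and $\beta$ a unitary character.

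This group contains the additive Fourier transform. The factor $c$ accommodates Hilbert symbols, Weil indices and gamma factors of varying quadratic characters. In particular, for a fixed unitary central character, the formulas for $\mathrm{Std}$ and $\mathrm{Sym}^2$ in [S2, §6.2] are abelian. We place no restriction on the number of convolutions or on their cocharacters.

**Main Theorem.** *Let $s\in i\mathbb R$ be non-zero.*

1. *If $k(r)\ge4$, then $\mathcal H_{r,s}$ is not abelian.*
2. *If $F=\mathbb C$ and $k(r)\le3$, then $\mathcal H_{r,s}$ is abelian.*

Over $\mathbb C$, therefore, $\mathrm{Sym}^n$ ($n\geq 1$) has an abelian Hankel transform on at least one of the two groups exactly when
$$n=1,\,2,\,3,\,4,\,6 .$$
For $\mathrm{Sym}^5$, and for every $n\ge7$, no formula of this kind can hold over all local fields.

We also prove a version of (1) that allows non-unitary characters and regularized convolutions, provided the formula depends on $s$ only through integral powers of $|\cdot|^s$. This is how formulas on $\mathbb G_m\times G$ of the type found in [S2] depend on the central character.

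The theorem concerns factorizations. It does not contradict the expected Poisson formula for $\mathcal H_{r,s}$.

### 1.3. Index of main results

* Theorem 4.4.1 bounds the local multiplicities that Galois-symmetric convolutions can create on a connection.
* Theorem 5.1.1 deduces an arithmetic obstruction to any formula for $\mathcal H_{r,s}$. Corollary 5.1.2 contains part (1) of the Main Theorem and its non-unitary version.
* Theorem 5.2.1 is part (2).

### 1.4. Example: the symmetric cube

Let $F=\mathbb C$ and $G=\mathrm{PGL}_2$. Put $\omega=|\cdot|^{-s}$ and $\beta=|\cdot|^{-s/3}$. Jacquet's formula is $\mathcal H_{\mathrm{Std},s}=H_\omega$, where $H_\omega=\mathscr F_{1,\omega}\circ\psi(x)\circ\mathscr F_{-1,\omega}$. In §5.2 we obtain
$$\mathcal H_{\mathrm{Sym}^3,s}=H_\omega H_\beta\circ\mathscr F_{3,\omega}\mathscr F_{1,\beta}^{-1}\circ\beta^2(1-27x)\circ\mathscr F_{-1,\beta}^{-1}\mathscr F_{-3,\omega}.$$

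The threshold in the Main Theorem has the following origin. By the Gauss multiplication formula, the gamma factor of a weight $k$ splits into $k$ standard ones, at points with real parts $\frac1{2k},\frac3{2k},\dots,\frac{2k-1}{2k}$. These correspond to $2k$-th roots of unity, and a unitary abelian formula must treat conjugate roots of unity alike. There are at most two primitive ones when $k\le3$, and at least four when $k\ge4$.

### 1.5. Connections and birational geometry

We apply a hypothetical formula to a function that satisfies a differential equation, and follow the equation. The operators (A), (B), (C) become operations on connections, of the kind used by Katz [K] and Arinkin [A2] to classify rigid ones. Their effect on singularities is given by the local Fourier transform [BE, A1, Sab]. The passage from differential to difference modules in §3.4 is the algebraic Mellin transform of Loeser and Sabbah [LS].

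Our argument was suggested by an analogy with the Cremona group. Connections behave like curves on a rational surface, and local multiplicities like multiplicities at points. A convolution behaves like an elementary transformation of a conic bundle. Over a non-closed field, Lamy–Zimmermann [LZ] and Schneider [Sch] showed that birational transformations centered at large Galois orbits satisfy few relations. We use none of their results, but Section 4 proves a statement of the same kind by means of a Hodge index inequality. The Hankel transform then turns out to belong to the wrong type of conic bundle.

### 1.6. Open problems

1. Are $\mathrm{Sym}^3$, $\mathrm{Sym}^4$ and $\mathrm{Sym}^6$ abelian over every local field? Our formulas use the Gauss multiplication formula over $\mathbb C$.
2. Does part (1) hold over an individual non-Archimedean field?
3. Do factorizations exist if one allows auxiliary variables, or factors that do not commute with the center? Our argument is one-dimensional and does not exclude them.

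### 1.7. Notation

We fix a non-trivial unitary character $\psi$ of $F$, the self-dual measure $dx$, and $d^\times x=dx/|x|$. On $\mathbb C$ we put $|x|=x\bar x$. We write $\theta=x\partial_x$, using the holomorphic derivative when $F=\mathbb C$.

For a character $\chi$ of $F^\times$, not necessarily unitary, define $\nu(\chi)\in\mathbb C$ by $\theta\chi=\nu(\chi)\chi$. Then $\nu(|\cdot|^s)=s$, and $\nu(\chi)\in\frac12\mathbb Z+i\mathbb R$ for $\chi$ unitary. The character $x\mapsto x$ is denoted by $\mathrm{id}$.

Our Mellin transform is $\hat\varphi(\chi)=\int\varphi\chi\,d^\times x$, so that $\widehat{\theta\varphi}=-\nu\hat\varphi$. This convention is inverse to that of [S1].

## 2. Basic tools: Fourier convolutions, Bessel distributions

### 2.1. Multipliers

Put
$$\tau(\chi)=\int\psi(b)\chi(b)|b|^{1/2}d^\times b=\gamma(\chi^{-1},\tfrac12,\psi),\qquad \tau_0(\chi)=\tau(\chi|\cdot|^{-1/2}).$$
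The operator $\mathscr F_{a,\beta}$ multiplies Mellin transforms by $\tau(\chi^a\beta)$. For a constant $c_\psi\neq0$,
$$\tau(\chi)\tau(\chi^{-1})=\chi(-1),\qquad \tau(\chi\cdot\mathrm{id})=c_\psi\,(\nu(\chi)+\tfrac12)\,\tau(\chi).\tag{2.1}$$
In a bounded vertical strip, $\tau^{\pm1}$ has finitely many poles and polynomial growth away from them, by Stirling's formula. For $F=\mathbb C$ this includes the dependence on the discrete parameter of $\chi$.

A *multiplier* $\mu$ is a non-zero constant times a finite product of functions $\tau(\chi^a\beta)^{\pm1}$, with $a\ne0$ and $\beta$ arbitrary. By (2.1), $\mu(\chi\cdot\mathrm{id})=\rho_\mu(\nu(\chi))\mu(\chi)$ for a rational function $\rho_\mu$.

Let $\mathcal S'$ be the space of distributions of moderate growth on $F^\times$, that is, of restrictions of distributions on $\mathbb P^1(F)$. It is a module over $\mathcal A=\mathbb C[x^{\pm1},\theta]$. A subscript $\theta$ will denote the Ore localization $\mathbb C(\theta)\otimes_{\mathbb C[\theta]}(\cdot)$.

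A multiplier $\mu$ acts on $\mathcal S'_\theta$ as follows. Given $\varphi\in\mathcal S'$, choose a polynomial $Q\ne0$ such that $Q(-\nu)\mu$ has no poles in a strip that is wide compared with the growth of $\varphi$. Then $Q(-\nu)\mu$ is the Mellin transform of a distribution which decays fast enough at $0$ and $\infty$ to be convolved with $\varphi$. Let $K_\mu\varphi$ be $Q(\theta)^{-1}$ times this convolution. It does not depend on $Q$, and comparison of Mellin transforms gives
$$K_{\mu\mu'}=K_\mu K_{\mu'},\qquad \theta K_\mu=K_\mu\theta,\qquad xK_\mu=\rho_\mu(-\theta)K_\mu x.\tag{2.2}$$
In particular, $K_\mu$ is bijective.

We call a distribution *tempered* if it is tempered on the abelian group $F^\times$, that is, in the variable $\log|x|$. If $\mu$ has no poles at unitary characters, multiplication of Mellin transforms by $\mu$ acts on tempered distributions, compatibly with $K_\mu$.

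### 2.2. Regularized formulas

Let $\mathcal D$ be the quotient of $\mathcal S'$ by the distributions of finite support. It is a module over $\mathbb C(x)[\theta]$. The operators (A) and (B) act on $\mathcal D$, even when the $\chi_i$ are not unitary and $c$ is only assumed non-vanishing.

**2.2.1. Definition.** A *formula* is a finite list of steps of type (A), (B), (C), or inverses of (C), with arbitrary characters and non-vanishing $c$. Its *exponents* are $\frac12$ and the numbers $\nu(\chi_i)$, $\nu(\beta)$ occurring in it.

The formula *computes* an operator $H$ if for every $\varphi\in L^2(F^\times)$ there are $\varphi_0=\varphi,\varphi_1,\dots,\varphi_N=H\varphi$ in $\mathcal S'$ such that $\varphi_i$ is the image of $\varphi_{i-1}$ under the $i$-th step. The equality is required only in $\mathcal D$ for steps (A) and (B), and only in $\mathcal S'_\theta$ for convolutions.

This leaves complete freedom in regularizing singularities and shifting contours. An abelian operator is computed by a formula with exponents in $\frac12\mathbb Z+i\mathbb R$.

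### 2.3. Bessel distributions

In the coordinates $\zeta$, $\xi$ of [S1, §2.2], put $x=\zeta^{-1}$ for $\mathrm{SL}_2$ and $x=\xi^{-1}$ for $\mathrm{PGL}_2$. The Bessel distribution of the unitary principal series $\pi_\chi$ is $J_\chi(\varphi)=\int\varphi j_\chi\,d^\times x$. Up to a factor of constant modulus, which plays no role, we have respectively
$$j_\chi(x)=\int\chi(u)\psi(x(u+u^{-1}))\,d^\times u,\qquad j_\chi(x)=\int\chi(a^2/x)\psi(a+x/a)\,d^\times a.\tag{2.3}$$

We use the classical Bessel–Plancherel theorem; see [Ku, CPS] for $\mathbb R$ and [BM] for $\mathbb C$. It states that $\varphi\mapsto(J_\pi(\varphi))_\pi$ extends to a unitary map from $L^2(F^\times)$ onto the $L^2$-space of the generic tempered dual. On the principal series, the Plancherel density is a constant times $|\tau_0(\chi^\kappa)|^{-2}$. Here and below,
$$\kappa=1,\ \ p(u)=u+u^{-1}\ \text{ for }\mathrm{SL}_2;\qquad \kappa=2,\ \ p(u)=u+2+u^{-1}\ \text{ for }\mathrm{PGL}_2 .$$

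For $\varphi\in C_c^\infty(F^\times)$, put $O_\varphi(z)=\int\varphi(b^\kappa/z)\psi(b)\,d^\times b$. For $\mathrm{SL}_2$, this is the transfer to the stable trace formula of [S1, Theorem 4.2.1]. A change of variables in (2.3) gives, in both cases,
$$J_\chi(\varphi)=\int O_\varphi(p(u))\,\chi(u)\,d^\times u .$$
Define $\mathcal T\varphi=\theta O_\varphi$ and $\mathcal B\varphi=\theta(O_\varphi\circ p)$. Then
$$\widehat{\mathcal T\varphi}(\chi)=-\nu(\chi)\tau_0(\chi^\kappa)\hat\varphi(\chi^{-1}),\qquad\widehat{\mathcal B\varphi}(\chi)=-\nu(\chi)J_\chi(\varphi).\tag{2.4}$$

**2.3.1. Lemma.** *The maps $\mathcal T$ and $\mathcal B$ extend continuously from $L^2(F^\times)$ to tempered distributions, and:*

1. *$\mathcal B\varphi=\frac{\theta p}{p}\cdot(\mathcal T\varphi)\circ p$ outside a finite set.*
2. *$\mathcal B\mathcal H_{r,s}=K_{\mu_r}\mathcal B$, where $\mu_r(\chi)=\prod_j\tau(\chi^{-j}|\cdot|^{-s})$ and $j$ runs over the weights of $r$.*
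3. *If $F=\mathbb C$, then $\mathcal T$ is a non-zero multiple of an abelian operator, and $\mathcal B$ is injective with values in $L^2$.*

*Proof.* On unitary characters, $\nu(\chi)\tau_0(\chi^\kappa)$ has no poles and has polynomial growth. This gives the continuity of $\mathcal T$ and, with the Plancherel theorem, that of $\mathcal B$.

Statement (1) is the chain rule for $\varphi\in C_c^\infty$. It extends by continuity on the set where $p$ is a local diffeomorphism into $F^\times$. Statement (2) is the defining property of $\mathcal H_{r,s}$ on the principal series.

For (3), by (2.1) the function $\nu(\chi)\tau_0(\chi^\kappa)$ is a constant multiple of $\tau(\chi^\kappa\beta)$ with $\beta=\mathrm{id}\cdot|\cdot|^{-1/2}$, and this $\beta$ is unitary when $F=\mathbb C$. So $\mathcal T$ is a multiple of an abelian operator, and the Plancherel theorem shows that $\mathcal B$ is bounded into $L^2$. Injectivity follows from (1). ∎

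## 3. Connections on the projective line

### 3.1. Formal types

A *connection* is a $\mathbb C(x)[\theta]$-module of finite dimension over $\mathbb C(x)$. A *label* is a pair $q=(c,V)$, where $c\in\mathbb P^1(\mathbb C)$ and $V$ is an irreducible formal connection at $c$, up to isomorphism.

By the Levelt–Turrittin theorem (see [Sab, §§2–3]), a label is determined by two invariants:

* its *branch*, which consists of $c$ and the Galois orbit of the exponential factors of $V$;
* its *exponent* $a(q)\in\mathbb C/\mathbb Z$, the residue of $\det V$.

Every exponent occurs on every branch. The formalization $M_c$ of a connection $M$ is a direct sum of terms $V\otimes(\text{unipotent Jordan block})$. Let $m_{q,l}(M)$ be the number of blocks of type $q$ and length at least $l$. Then
$$\dim\operatorname{Hom}(M_c,N_c)=\sum_{q\text{ at }c}\ \sum_{l\ge1}m_{q,l}(M)\,m_{q,l}(N).$$

The *Kummer connection* $x^a$ is the rank-one connection with a generator on which $\theta$ acts by $a$. Its labels at $0$ and $\infty$ are the *Kummer labels* $0_a$ and $\infty_a$, of exponents $a$ and $-a$.

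Write $\operatorname{irr}_c$ for the irregularity at $c$, and put
$$\delta_c(M)=\operatorname{irr}_cM+\operatorname{rk}M-\dim M_c^\nabla,\qquad d(M)=\operatorname{irr}_0M+\operatorname{irr}_\infty M+\sum_{c\ne0,\infty}\delta_c(M).$$
An irreducible $M$ has $d(M)=0$ if and only if it is a Kummer connection.

### 3.2. The intersection pairing

Define
$$\langle M,N\rangle=-2\operatorname{rk}M\operatorname{rk}N+\sum_c\delta_c(M^\vee\otimes N).$$
By the Euler–Poincaré formula, this is minus the Euler characteristic of the middle extension of $M^\vee\otimes N$ to $\mathbb P^1$. Hence it is non-negative when $M$ and $N$ are irreducible and non-isomorphic. Also $\langle p_*N,M\rangle=\langle N,p^*M\rangle$, because middle extension commutes with finite direct image. We can rewrite the definition as
$$\langle M,N\rangle=d(M^\vee\otimes N)-\dim\operatorname{Hom}(M_0,N_0)-\dim\operatorname{Hom}(M_\infty,N_\infty).\tag{3.1}$$
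In particular, $\langle x^a,M\rangle=d(M)-m_{0_a,1}(M)-m_{\infty_a,1}(M)$. This equals $d(M)$ for all but countably many $a$. It also shows that
$$m_{q,l}(M)\le d(M)\quad\text{for $q$ a Kummer label and $M$ irreducible, not Kummer.}\tag{3.2}$$

**3.2.1. Lemma (Hodge index).** *Let $q_1,\dots,q_4$ be distinct labels and let $l\ge1$. On the real vector space spanned by the irreducible connections, the symmetric form*
$$\langle M,N\rangle'=\langle M,N\rangle+\sum_{i}m_{q_i,l}(M)\,m_{q_i,l}(N)$$
*has at most one positive direction. Consequently, $(\langle v,w\rangle')^2\ge\langle v,v\rangle'\langle w,w\rangle'$ whenever $\langle v,v\rangle'>0$.*

*Proof.* It suffices to show that the form is non-positive on a combination $v$ of total rank zero. Choose a finite set $S$ containing the relevant singular points and the points of the $q_i$. Then
$$\langle v,v\rangle=\sum_{c\in S}\Big(\operatorname{irr}_c(v^\vee\otimes v)-\sum_{q\text{ at }c}\ \sum_{l'} m_{q,l'}(v)^2\Big).$$
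Passing to $\langle\,,\rangle'$ only removes four of the squares.

Let $n_\phi$ be the multiplicity in $v$ of the exponential factor $\phi$ at $c$, so that $\sum n_\phi=0$. For $t>0$, the relation $\operatorname{slope}(\phi-\phi')\le t$ is an equivalence relation. Letting $C$ run over its classes,
$$\operatorname{irr}_c(v^\vee\otimes v)=\sum_{\phi,\phi'}n_\phi n_{\phi'}\operatorname{slope}(\phi-\phi')=-\int_0^\infty\sum_{C}\Big(\sum_{\phi\in C}n_\phi\Big)^2dt\le0.\qquad∎$$

### 3.3. Elementary convolutions

Let $M$ be irreducible and not of the form $\exp(cx)$. The Fourier transform of its middle extension to $\mathbb A^1$ is the middle extension of another such connection, $\operatorname{Four}(M)$. Let $\Phi_c(M)$ be the quotient of $M_c$ by its largest trivial submodule. We use the following known results.

**3.3.1. Theorem.**

1. ([BE, Theorem 4.3], applied to $M$, $N$ and $M\oplus N$.) *We have $\langle\operatorname{Four}M,\operatorname{Four}N\rangle=\langle M,N\rangle$.*
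2. ([A1, §2.3 and Corollary 2.3].) *We have*
$$\operatorname{Four}(M)_\infty=\bigoplus_{c\in\mathbb C}\mathcal F^{(c,\infty)}\Phi_c(M)\ \oplus\ \mathcal F^{(\infty,\infty)}M_\infty^{>1}.$$
*Here $\mathcal F^{(c,\infty)}$ is an equivalence from formal connections at $c$ onto those at $\infty$ whose twist by $\exp(cx)$ has slopes $<1$. The functor $\mathcal F^{(\infty,\infty)}$ is an autoequivalence of those with slopes $>1$.*
3. ([Sab, §5], with the determinant formula of [Sab, §2].) *Let $V$ be irreducible, of rank $\rho$ and irregularity $i$. Then $\mathcal F^{(c,\infty)}V$ has rank $\rho+i$, and irregularity $i$ if $c=0$. If $V$ has slope $>1$ at $\infty$, then $\mathcal F^{(\infty,\infty)}V$ has rank $i-\rho$ and irregularity $i$. These functors take branches to branches. They preserve exponents up to a half-integer which depends only on the branch, and which is zero for regular $V$.*

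From now on, fix a countable $\mathbb Q$-subspace $\Lambda\subset\mathbb C$ containing $1$. The *weight* of a connection is
$$w(M)=\sum_{a(q)\notin\Lambda/\mathbb Z}\ \sum_l m_{q,l}(M).$$
An irreducible connection is *free* if $w\ge1$, and *heavy* if $w\ge3$. A heavy connection is never Kummer.

For $e\in\Lambda/\mathbb Z$ and $M$ free, put
$$g_e(M)=x^e\otimes\mathrm{inv}^*\operatorname{Four}(x^{-e}\otimes M),\qquad\mathrm{inv}(x)=1/x .$$
Up to the change of variable $x\mapsto-x$, the inverse of $g_e$ is $\mathrm{inv}^*g_{-e}\,\mathrm{inv}^*$.

For a non-Kummer label $q$ of rank $\rho$ and irregularity $i$, put $\delta(q)=i$ if $q$ lies at $0$ or $\infty$, and $\delta(q)=\rho+i$ otherwise. Put $\tilde m_{q,l}=m_{q,l+1}$ if $q$ is the trivial label at a point of $\mathbb C^\times$, and $\tilde m_{q,l}=m_{q,l}$ otherwise.

**3.3.2. Proposition.** *The operation $g_e$ permutes the free connections. It preserves $\langle\,,\rangle$ and $d$, and fixes $x^a$ for $a\notin\Lambda$. Moreover:*

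1. *There is a permutation $q\mapsto q'$ of the non-Kummer labels, covering a permutation of their branches which is independent of $e$, such that $\tilde m_{q',l}(g_eM)=\tilde m_{q,l}(M)$. It satisfies*
$$\delta(q')=\delta(q),\qquad a(q')=a(q)+\delta(q)e+h,$$
*where $h\in\frac12\mathbb Z$ depends only on the branch.*
2. *The multiplicities of $0_a$ and $\infty_a$ are unchanged for $a\ne e$, while*
$$m_{0_e,l}(g_eM)=m_{0_e,l+1}(M),\qquad m_{\infty_e,l+1}(g_eM)=m_{\infty_e,l}(M),$$
$$m_{\infty_e,1}(g_eM)=d(M)-m_{0_e,1}(M).\tag{3.3}$$

*Proof.* First let $e=0$. Apply Theorem 3.3.1 to $M$ and to $\operatorname{Four}(M)$, and note that $\Phi_c$ shortens each unipotent block by one. This gives (1) and the first two formulas of (2), with the following cases:

| $q$ | $\delta(q)$ | $q'$ |
|---|---|---|
| at a point of $\mathbb C^\times$ | $\rho+i$ | at $0$, rank $\rho+i$, slope $1$ |
| at $0$, irregular | $i$ | at $0$, rank $\rho+i$, irregularity $i$ |
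| at $\infty$, slope $>1$ | $i$ | at $0$, rank $i-\rho$, irregularity $i$ |
| at $\infty$, slope $1$ | $i=\rho$ | at a point of $\mathbb C^\times$, with $\delta(q')=\rho$ |
| at $\infty$, slope in $(0,1)$ | $i$ | at $\infty$, rank $\rho-i$, irregularity $i$ |

The left side of (3.3) is $\operatorname{rk}\operatorname{Four}M-\operatorname{rk}\Phi_0(\operatorname{Four}M)$. By the same theorem, this equals
$$\sum_{c\in\mathbb C}\delta_c(M)+\operatorname{irr}_\infty M-\operatorname{rk}M=d(M)-m_{0_0,1}(M).$$

Now let $e$ be arbitrary. Let $\varrho(q)$ be $\rho$, $-\rho$ or $0$, according as $q$ lies at $0$, at $\infty$, or elsewhere. The two twists add $(\varrho(q')-\varrho(q))e$ to the exponent, and in each row of the table $\varrho(q')-\varrho(q)=\delta(q)$. This proves (1) and (2).

It follows that $g_e$ preserves the weight and fixes $x^a$ for $a\notin\Lambda$. It preserves the pairing by Theorem 3.3.1(1). Pairing with a general $x^a$ shows that it preserves $d$. ∎

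Thus $g_e$, Möbius transformations, and twists by rank-one connections with exponents in $\Lambda/\mathbb Z$ all act in the same way on labels with exponent outside $\Lambda/\mathbb Z$. They permute the branches, keep the multiplicities, and keep the exponents modulo $\Lambda$.

### 3.4. From distributions to connections

Call $\varphi\in\mathcal S'$ *holonomic* if it is killed by a non-zero element of $\mathcal A$. Its image in $\mathcal D$ then generates a connection $M(\varphi)=\mathbb C(x)\otimes_{\mathbb C[x]}\mathcal A\varphi$.

A step of type (A) or (B) changes $M(\varphi)$ by a Möbius transformation and a rank-one twist. The exponents of the twist are integral combinations of $\frac12$ and the $\nu(\chi_i)$. For convolutions we have the following.

**3.4.1. Lemma.** *Let $\mu=\tau(\chi^a\beta)^{\epsilon}$, with $\epsilon=\pm1$ and $\nu(\beta)\in\Lambda$. Let $\varphi$ be holonomic, and suppose that $\varphi'\in\mathcal S'$ satisfies $\varphi'=R(\theta)K_\mu\varphi$ in $\mathcal S'_\theta$, for a non-zero rational function $R$. Then $\varphi'$ is holonomic. The heavy composition factors of $M(\varphi')$ are the images of those of $M(\varphi)$ under*
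$$\prod_{e\in\mathbb C/\mathbb Z,\ \ ae=\nu(\beta)+1/2}g_e^{-\epsilon\operatorname{sgn}a},\tag{3.4}$$
*followed by a dilation that depends only on $\mu$.*

*Proof.* By (2.2), $\varphi'$ is holonomic, and $\mathcal A_\theta\varphi'$ is obtained from $\mathcal A_\theta\varphi$ by letting $x$ act as $\rho_\mu(-\theta)x$. By (2.1), $\rho_\mu(-\theta)$ is a constant times $\prod(\theta-e)^{\epsilon\operatorname{sgn}a}$, where $e$ runs over representatives of the classes in (3.4). The constant accounts for the dilation.

The composition factors of $\mathcal A\varphi$ are modules supported at a point, and the middle extensions to $\mathbb G_m$ of the composition factors of $M(\varphi)$. The localization $(\cdot)_\theta$ is exact. It kills a simple module exactly when that module has a $\theta$-eigenvector, that is, when it is Kummer. Any other simple module has a simple localization, of which it is the unique simple $\mathcal A$-submodule. So the non-Kummer composition factors of $\mathcal A\varphi$ can be read off from $\mathcal A_\theta\varphi$.

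Under Fourier transform followed by inversion, the new coordinate acts as $(\pm\partial_x)^{-1}=\pm\theta^{-1}x$, and the new $\theta$ acts as $\theta+1$. Conjugation by the new coordinate removes the shift. Hence, on localizations, $g_e$ replaces $x$ by $\pm(\theta-e)^{-1}x$. This operation is a bijection on simple $\mathcal A_\theta$-modules, and it permutes those that come from heavy connections. The lemma follows. ∎

## 4. Convexity of local multiplicities

### 4.1. Symmetric words

Let $\Sigma$ be a group of automorphisms of the abelian group $\Lambda/\mathbb Z$. It fixes $\frac12$, the only element of order two. It acts on labels with exponent in $\Lambda/\mathbb Z$, by changing the exponent and keeping the branch. Such a label is *large* if its orbit has at least four elements. A connection $M$ is *balanced* if $m_{\sigma q,l}(M)=m_{q,l}(M)$ for all large $q$, all $\sigma\in\Sigma$ and all $l$.

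A *$\Sigma$-word* is a permutation of the free connections which is a composition of the following generators:

* Möbius transformations;
* twists by rank-one connections whose exponents are $\Sigma$-fixed elements of $\Lambda/\mathbb Z$;
* the products $\prod_{ae=c}g_e$, in any order, where $a\ge1$ and $c\in\Lambda/\mathbb Z$ is $\Sigma$-fixed.

The inverse of a $\Sigma$-word is a $\Sigma$-word. We regard $m_{q,l}$ and $d$ as functions on the set of free connections.

**4.1.1. Lemma.** *Let $g$ be a generator, let $q$ be large, and let $l\ge1$. Then one of the following holds:*

1. *$m_{q,l}\circ g=m_{q',l'}$ for a large label $q'$ and some $l'$;*
2. *$q=\infty_e$, $l=1$, $d\circ g=d$ and $m_{q,1}\circ g=d-m_{0_e,1}$.*

*Moreover, $g$ preserves balanced connections.*

*Proof.* A Möbius transformation or a twist permutes the branches and adds a $\Sigma$-fixed constant to the exponents on each. So (1) holds, equivariantly in $q$.

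Let $g=\prod_{ae=c}g_e$. On a non-Kummer branch, Proposition 3.3.2(1) shows that $g$ adds to the exponents a half-integer plus $\delta(q)\sum e$. Now $\sum e=c+\frac{a-1}2$ is $\Sigma$-fixed. A large label is not trivial, so $\tilde m=m$ for it, and again (1) holds equivariantly.

For Kummer labels, apply Proposition 3.3.2(2). The result is equivariant because the set $\{e:ae=c\}$ is $\Sigma$-stable. Equivariance gives the last assertion. ∎

A *test vector* is a formal sum $X=M_1+M_2$ of heavy, balanced connections with $\langle X,X\rangle\ge0$. We extend all functions additively to such sums. Every $\Sigma$-word takes test vectors to test vectors.

### 4.2. Pencils

A *pencil* is a family $(N_t)_{t\in\mathbb C\smallsetminus\Lambda}$ of free, balanced connections, together with a function $f\ge0$ on free connections, such that:

* $\langle N_t,N_t\rangle=-2$ and $f(N_t)=0$ for every $t$;
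* for each free $M$, we have $\langle N_t,M\rangle=f(M)$ for all but countably many $t$.

We need two kinds of pencil.

For a $\Sigma$-word $V$, the connections $V^{-1}(x^t)$ form a pencil with function $d\circ V$. Each member has exactly two labels with exponent outside $\Lambda/\mathbb Z$. Their exponents are $\pm t$ modulo $\Lambda$, and they lie on *different* branches.

Let $p$ be one of the double covers of §2.3, and put $B_t=p_*(u^t)$. This connection is irreducible, since $p^*B_t=u^t\oplus u^{-t}$ and $2t\notin\mathbb Z$. It is regular, with exponents $0,\frac12$ at the two critical values of $p$ and $\pm t$ at $\infty$. So it has no large labels. By the projection formula, the $B_t$ form a pencil with function $M\mapsto d(p^*M)$. Here the two labels with exponent outside $\Lambda/\mathbb Z$ lie on the *same* branch.

**4.2.1. Lemma.** *Let $(N_t,f)$ and $(N'_t,f')$ be pencils. Let $q$ be large, and suppose that $m_{q,l}$ vanishes on all members of both. If $f(N'_t)\ge c>0$ for uncountably many $t$, then for every test vector $X$ and every $\lambda>0$,*
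$$\big(f(X)+\lambda f'(X)\big)^2\ge8\lambda c\,m_{q,l}(X)^2 .$$

*Proof.* Form $\langle\,,\rangle'$ from four distinct conjugates of $q$. All the connections involved are balanced. So the correction term vanishes on members of the pencils, and $\langle X,X\rangle'\ge4m_{q,l}(X)^2$.

Choose inductively $n$ pairwise orthogonal members $N'_1,\dots,N'_n$ of the second pencil, with $f(N'_j)\ge c$ and $\langle N'_j,X\rangle=f'(X)$. Then choose $n$ pairwise orthogonal members $N_i$ of the first, with $\langle N_i,X\rangle=f(X)$ and $\langle N_i,N'_j\rangle=f(N'_j)$ for all $j$. Each choice excludes only countably many parameters.

The vector $v=\frac1n\sum_i(N_i+\lambda N'_i)$ satisfies
$$\langle v,v\rangle'\ge2\lambda c-\frac{2(1+\lambda^2)}n,\qquad\langle v,X\rangle'=f(X)+\lambda f'(X).$$
Apply Lemma 3.2.1 and let $n\to\infty$. ∎

### 4.3. The hypergeometric case

When $c=1$, the last lemma is too weak to give convexity. We replace it by a direct computation.

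**4.3.1. Lemma.** *Let $N$ be irreducible with $d(N)=1$, and let $M$ be heavy. Suppose that $N$ has, on two different branches, non-trivial labels that do not occur in $M$. Let $q_1,\dots,q_4$ be distinct Kummer labels, all at the same point, with $m_{q_i,l}(N)=0$. Then*
$$\langle N,M\rangle+d(M)\ge\sum_i m_{q_i,l}(M).$$

*Proof.* After an inversion, we may assume that the $q_i$ lie at $0$. Write $d=d(M)$, $n=\operatorname{rk}N$ and $R=\operatorname{rk}M$. Let $R_0$ be the rank of the regular part of $M_0$, and $n_\infty$ that of the regular part of $N_\infty$. Let $h_0$ and $h_\infty$ be the contributions of the Kummer labels to $\dim\operatorname{Hom}(N_0,M_0)$ and $\dim\operatorname{Hom}(N_\infty,M_\infty)$.

Since $d(N)=1$, exactly one pair $(q_*,l_*)$ contributes to $d(N)$; it is described in the three cases below. Put $m_*=m_{q_*,l_*}(M)$. We claim that
$$m_*\le d,\qquad\langle N,M\rangle\ge n_\infty d+R_0-d-m_*-h_0-h_\infty.\tag{4.1}$$

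*Case 1: $N$ has a singular point $c\in\mathbb C^\times$.* Then $N$ is regular everywhere, $n_\infty=n$, and $N_c$ has $n-1$ independent horizontal sections. The pair $(q_*,l_*)$ is either a non-trivial regular label at $c$ with $l_*=1$, or the trivial label with $l_*=2$.

Put $m=\dim M_c^\nabla$. Then $m\ge R-d$ and $m_*\le R-m\le d$. We have $\delta_c(N^\vee\otimes M)=n\delta_c(M)+m-m_*$, so (3.1) gives
$$\langle N,M\rangle=nd+m-m_*-h_0-h_\infty .$$
This proves (4.1).

In the other two cases, $N$ is smooth on $\mathbb C^\times$ and irregular at exactly one point $c\in\{0,\infty\}$. Its irregular part there is an irreducible $W$, of some rank $\rho$ and of slope $1/\rho$. We have $q_*=(c,W)$, $l_*=1$ and $m_*\le\operatorname{irr}_cM\le d$. By (3.1),
$$\langle N,M\rangle=nd-\rho\operatorname{irr}_cM+\operatorname{irr}(W^\vee\otimes M_c)-m_*-h_0-h_\infty.\tag{4.2}$$
An exponential factor of $M_c$ of slope $\sigma$ contributes to $\operatorname{irr}(W^\vee\otimes M_c)$ an amount $T$. If $\sigma\ne1/\rho$, then $T=\max(\rho\sigma,1)$. If $\sigma=1/\rho$, then $T\ge1-1/\rho$, because its leading term cancels against at most one of the $\rho$ factors of $W$.

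*Case 2: $c=\infty$.* Here $n_\infty=n-\rho$. Always $T\ge1-\sigma$, so $\operatorname{irr}(W^\vee\otimes M_\infty)\ge R-d$. Also $nd-\rho\operatorname{irr}_\infty M\ge n_\infty d$. Hence (4.2) gives (4.1).

*Case 3: $c=0$.* Here $n_\infty=n$. We have $T-\rho\sigma=1$ if $\sigma=0$, and $T-\rho\sigma\ge-\sigma$ otherwise. So $\operatorname{irr}(W^\vee\otimes M_0)-\rho\operatorname{irr}_0M\ge R_0-d$, and again (4.2) gives (4.1).

Now we estimate $h_0$ and $h_\infty$. By (3.2), the Kummer multiplicities of $N$ are at most $1$, and those of $M$ are at most $d$. Therefore
$$h_0\le R_0-\sum_i m_{q_i,l}(M),\qquad h_\infty\le n_\infty d .$$
Of the two labels in the hypothesis, at most one is a Kummer label at $0$. If one of them is $q_*$, then $m_*=0$. Otherwise one of them is a Kummer label at $\infty$, and then $h_\infty\le(n_\infty-1)d$. In both cases $m_*+h_\infty\le n_\infty d$, and (4.1) gives the lemma. ∎

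Say that a function $\varepsilon$ on free connections is *attached* to a function $f$ if
$$f=d\circ V,\qquad\varepsilon=m_{q,l}\circ V$$
for some $\Sigma$-word $V$, some large Kummer label $q$ and some $l$.

**4.3.2. Proposition (Convexity).** *If $\varepsilon$ is attached to two different functions $f$ and $f'$, then $f(X)+f'(X)\ge4\varepsilon(X)$ for every test vector $X$.*

*Proof.* After composing with a $\Sigma$-word, we may assume that $f=d$ and $\varepsilon=m_{q,l}$, with $q$ a large Kummer label. We also have $f'=d\circ V$ and $\varepsilon=m_{q',l'}\circ V$, with $q'$ large. Put $N_t=V^{-1}(x^t)$. Since $x^t$ has no large labels, $\varepsilon$ vanishes on both pencils $(x^t)$ and $(N_t)$. One of the following holds for uncountably many $t$.

* *$d(N_t)=0$.* Then $N_t=x^{t'}$, and $t\mapsto t'$ is injective modulo $\mathbb Z$. Given a free $M$, we can choose such a $t$ with $f'(M)=\langle N_t,M\rangle$ and $\langle x^{t'},M\rangle=d(M)$. So $f'=f$, which was excluded.
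* *$d(N_t)=1$.* Choose such a $t$ with $\langle N_t,X\rangle=f'(X)$, and with $\pm t$ incongruent modulo $\Lambda$ to every exponent of $X$. Apply Lemma 4.3.1 to $N_t$, to each summand of $X$, and to four conjugates of $q$. Since $N_t$ and $X$ are balanced, the sum of the two inequalities is the assertion.
* *$d(N_t)\ge2$.* Apply Lemma 4.2.1 with $c=2$ and $\lambda=1$. ∎

### 4.4. The obstruction

**4.4.1. Theorem.** *Let $X$ be a test vector without large labels, let $U$ be a $\Sigma$-word, and let $q$ be a large label. If $m_{q,1}(UX)>0$, then*
$$m_{q,1}(UX)<d(p^*UX).$$

*Proof.* Apply Lemma 4.1.1 to the generators of $U$, from the last to the first. We obtain a sequence of functions
$$\varepsilon_0,\ \varepsilon_1,\ \dots,\ \varepsilon_n=m_{q,1}\circ U$$
with two properties. First, $\varepsilon_0=m_{q_0,l_0}$ for a large label $q_0$. Second, for each $j\ge1$, both $\varepsilon_{j-1}$ and $\varepsilon_j$ are attached to $f_j:=\varepsilon_{j-1}+\varepsilon_j$.

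Choose a shortest sequence with these properties and this last term. Then $f_j\ne f_{j+1}$ for all $j$, since otherwise $\varepsilon_{j-1}=\varepsilon_{j+1}$ and we could omit two terms.

Put $m_j=\varepsilon_j(X)$. Then $m_0=0$ and $m_n>0$, so $n\geq 1$. Proposition 4.3.2 gives
$$m_{j-1}+m_{j+1}\ge2m_j\qquad(0<j<n).$$
The increments $m_j-m_{j-1}$ are therefore non-decreasing. Their sum is positive, so the last one is positive, and
$$f_n(X)=m_{n-1}+m_n<2m_n.\tag{4.3}$$

Write $f_n=d\circ V$ and $\varepsilon_n=m_{q',l'}\circ V$, with $q'$ large. The pencil $UV^{-1}(x^t)$ has function $f=d\circ VU^{-1}$, and $m_{q,1}$ vanishes on its members. It also vanishes on the $B_t$.

The two labels of $VU^{-1}B_t$ with exponent outside $\Lambda/\mathbb Z$ lie on the same branch. So this connection is not Kummer, and $f(B_t)\ge1$ for every $t$. Apply Lemma 4.2.1 to these two pencils and to $UX$, with $c=1$ and $\lambda=2$. We get
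$$f_n(X)+2d(p^*UX)\ge4m_n .$$
With (4.3), this gives $d(p^*UX)>m_n$. ∎

## 5. Hankel transforms

### 5.1. The main theorem

**5.1.1. Theorem.** *Let $s\in i\mathbb R$ be non-zero, and let $k=k(r)\ge1$. Suppose that a formula computes $\mathcal H_{r,s}$. Let $\Lambda\subset\mathbb C$ be a countable $\mathbb Q$-subspace containing $1$, $s$ and the exponents of the formula. Let $\Sigma$ be a group of automorphisms of $\Lambda/\mathbb Z$ that fixes these exponents. Then the $\Sigma$-orbit of*
$$e=\frac{s+1/2}{k}\in\Lambda/\mathbb Z$$
*has at most three elements.*

*Proof.* Suppose otherwise, so that the label $q=\infty_e$ is large. We will contradict Theorem 4.4.1.

*Step 1: test functions.* Consider $f(z)=|z|^{b_0}|z-1|^{b_1}|z-3|^{b_2}$, with real $b_i$ that are $\mathbb Q$-linearly independent modulo $\Lambda$. Then $M=M(f)$ has rank one and weight four, and has no large labels. We claim that, for $(b_i)$ in a non-empty open set, there is $\varphi\in L^2(F^\times)$ such that $\mathcal T\varphi$ is a non-zero rational function times $f$.

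If $F=\mathbb C$, take $b_0>0$, $b_1,b_2>-\frac12$ and $\sum b_i<0$. Then $f\in L^2(F^\times)$, and we can take $\varphi=\mathcal T^{-1}f$ by Lemma 2.3.1(3).

If $F=\mathbb R$, take all $b_i>1$, and put $O=(1+z^2)^{-N}f$ with $N$ large. Then $O$ and $\theta O$ lie in $L^2(F^\times)$. On unitary characters, $\tau_0(\chi^\kappa)^{-1}\ll1+|\nu(\chi)|$. So $\hat\varphi(\chi^{-1})=\hat O(\chi)/\tau_0(\chi^\kappa)$ defines $\varphi\in L^2$, and $\mathcal T\varphi=\theta O$ by (2.4).

*Step 2: following the formula.* Consider the chain
$$\mathcal T\varphi\ \longrightarrow\ \varphi\ \longrightarrow\ \cdots\ \longrightarrow\ \mathcal H_{r,s}\varphi\ \longrightarrow\ \mathcal T\mathcal H_{r,s}\varphi ,$$
whose middle part is given by the formula. By (2.4), $\mathcal T$ is an inversion followed by $\theta K_\mu$, with $\mu=\tau(\chi^\kappa|\cdot|^{-1/2})$. So §3.4 applies to every arrow, and every arrow acts on heavy composition factors by a $\Sigma$-word.

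Hence $\mathcal T\mathcal H_{r,s}\varphi$ is holonomic, and the only heavy composition factor of its connection is $UM$. The $\Sigma$-word $U$ does not depend on the $b_i$.

*Step 3: following the gamma factor.* By Lemma 2.3.1(1), $M(\mathcal B\varphi)=p^*M$. This connection has rank one. Its weight is at least six, because each of $1,3,\infty$ has two preimages. Its exponents at $0$ and $\infty$ lie outside $\Lambda/\mathbb Z$, and $d(p^*M)>0$.

By Lemmas 2.3.1(2) and 3.4.1, $M(\mathcal B\mathcal H_{r,s}\varphi)$ has a composition factor $E$ which is a dilate of
$$\prod_{j\ne0}\ \prod_{je'=s+1/2}g_{e'}^{\operatorname{sgn}j}\ (p^*M),$$
where $j$ runs over the non-zero weights of $r$. Since $s\ne0$, classes $e'$ belonging to different values of $j$ have different imaginary parts. So $g_e$ occurs only to a positive power (for $j=k$), and $g_{-e}$ only to a negative power (for $j=-k$). Proposition 3.3.2(2) now gives
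$$m_{\infty_e,1}(E)=m_{0_{-e},1}(E)=d(E)>0.\tag{5.1}$$
The involution $u\mapsto u^{-1}$ exchanges these two labels, so $\mathrm{inv}^*E$ also satisfies (5.1).

*Step 4: comparison.* By Lemma 2.3.1(1), $M(\mathcal B\mathcal H_{r,s}\varphi)$ is a quotient of $p^*M(\mathcal T\mathcal H_{r,s}\varphi)$. So $E$ is a composition factor of $p^*M'$, for some composition factor $M'$ of $M(\mathcal T\mathcal H_{r,s}\varphi)$. Pullback by a double cover at most doubles the weight, and $w(E)\ge6$. Hence $M'$ is heavy, and $M'=UM$.

The pullback of an irreducible connection by the Galois cover $p$ is semisimple, with conjugate summands. So $p^*UM$ is a direct sum of copies of $E$ and $\mathrm{inv}^*E$. Since $p$ is unramified at $u=\infty$, (5.1) gives
$$m_{q,1}(UM)=m_{\infty_e,1}(p^*UM)=d(p^*UM)>0.\tag{5.2}$$

Finally, carry this out for two triples $(b_i)$, with all six numbers linearly independent modulo $\Lambda$. The resulting connections satisfy $\langle M_i,M_i\rangle=-2$ and $\langle M_1,M_2\rangle=2$. So $X=M_1+M_2$ has $\langle X,X\rangle=0$, and is a test vector without large labels. Adding the two equalities (5.2) contradicts Theorem 4.4.1. ∎

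**5.1.2. Corollary.** *Let $k(r)\ge4$, and let $s\in i\mathbb R$ be non-zero.*

1. *No formula with exponents in $\frac12\mathbb Z+i\mathbb R$ computes $\mathcal H_{r,s}$. In particular, $\mathcal H_{r,s}$ is not abelian.*
2. *Let $\Lambda_0\subset\mathbb C$ be a countable $\mathbb Q$-subspace containing $1$, with $s\notin\Lambda_0$. No formula with exponents in $\Lambda_0+\mathbb Zs$ computes $\mathcal H_{r,s}$.*

*Proof.* (1) Let $\Lambda$ be the span of $1$, $s$ and the exponents. Then $\Lambda/\mathbb Z=\mathbb Q/\mathbb Z\oplus(\Lambda\cap i\mathbb R)$. Let $\Sigma=\widehat{\mathbb Z}^\times$ act on the first summand. It fixes the exponents. The orbit of $\frac1{2k}+\frac sk$ has $|(\mathbb Z/2k)^\times|$ elements, and this is at least four when $k\ge4$.

(2) Take $\Lambda=\Lambda_0\oplus\mathbb Qs$. Let $\Sigma$ be generated by $\lambda+ts\mapsto\lambda+ts+t$, for $\lambda\in\Lambda_0$ and $t\in\mathbb Q$. It fixes the exponents modulo $\mathbb Z$, and the orbit of $e$ has $k$ elements. ∎

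**5.1.3. Remarks.**

1. Consider a formula on $\mathbb G_m\times G$ made of Fourier convolutions along arbitrary cocharacters, translations of the central variable by rational functions of $x$, and correction factors in $x$. The formula for $\mathrm{Sym}^2$ in [S2] is of this type, once its twisted central convolution is absorbed into the factor $c$. At the central character $|\cdot|^s$, the exponents lie in $\Lambda_0+\mathbb Zs$ for a fixed $\Lambda_0$. So part (2) excludes all such formulas when $k(r)\ge4$, unitary or not.
2. Formula (5.4) below splits the gamma factor into standard ones, but with exponents that violate both hypotheses of the corollary. This is why the obstruction has to be arithmetic.

### 5.2. Weights at most three

**5.2.1. Theorem.** *If $F=\mathbb C$ and $k(r)\le3$, then $\mathcal H_{r,s}$ is abelian for every $s\in i\mathbb R$.*

*Proof.* All tempered representations are principal series. A weight zero contributes a scalar of modulus one. So it suffices to treat the operators $P_j$, for $j=1,2,3$, which act on $J_\chi$ by $\tau(\omega\chi^j)\tau(\omega\chi^{-j})$, where $\omega=|\cdot|^{-s}$.

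We first reduce to $\mathrm{PGL}_2$. The operator $Sf(z)=\frac z{z+2}f(z+2)$ is abelian. By Lemma 2.3.1, the operator $\mathcal T_{\mathrm{SL}_2}^{-1}S\,\mathcal T_{\mathrm{PGL}_2}$ is a multiple of an abelian operator, and its composition with $\mathcal B_{\mathrm{SL}_2}$ is $\mathcal B_{\mathrm{PGL}_2}$. Since $\mathcal B$ is injective, it conjugates $P_j$ for $\mathrm{PGL}_2$ into $P_j$ for $\mathrm{SL}_2$. From now on, let $G=\mathrm{PGL}_2$.

For unitary $\beta$, write $C_\beta=\mathscr F_{1,\beta}$ and $C'_\beta=\mathscr F_{-1,\beta}$; these are transposes of each other. Let $\Psi$ be multiplication by $\psi(x)$, and let $\iota\varphi(x)=\varphi(-x)$. By (2.1), $C_\beta^{-1}=\beta(-1)\,\iota\,C'_{\beta^{-1}}$.

Jacquet's formula [J] says that $H_\beta=C_\beta\Psi C'_\beta$ acts on $J_\chi$ by $\tau(\beta\chi)\tau(\beta\chi^{-1})$. Since signs matter, we recall the verification in our coordinate. The Mellin transform of $j_\chi$ at a character $\eta$ of small positive real part is $\tau_0(\eta\chi)\tau_0(\eta\chi^{-1})$. Comparing Mellin transforms by means of Euler's beta integral gives $C'_\beta j_\chi=\tau(\beta\chi)I_\beta$, where
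$$I_\beta(x)=\int\chi^{-1}\big(xc(1+c)\big)\,\beta\Big(\frac c{1+c}\Big)\,\psi(xc)\,\frac{dc}{|c(1+c)|^{1/2}} .$$
The substitution $c\mapsto-1-c$ gives $\psi(x)I_\beta(x)=\chi(-1)I_{\beta^{-1}}(-x)$. By (2.1), this says that
$$\Psi C'_\beta j_\chi=\tau(\beta\chi)\tau(\beta\chi^{-1})\,C_\beta^{-1}j_\chi .$$
Pairing with $C_c^\infty(F^\times)$, which is dense, gives Jacquet's formula. Thus $P_1=H_\omega$.

Next we compute a product of two such operators. The operator $C'_\beta$ is a twisted Fourier transform followed by an inversion. So $L_\beta=C'_\beta\Psi(C'_\beta)^{-1}$ is given by
$$L_\beta f(x)=\beta^{-1}(1+x)\,|1+x|^{-1/2}f\Big(\frac x{1+x}\Big).$$
Also $C_\beta^{-1}\Psi C_\beta=L_{\beta^{-1}}^{-1}$. The operator $L_{\beta_2^{-1}}^{-1}L_{\beta_1}$ is multiplication by $(\beta_1\beta_2)(1-x)$. Since convolutions commute, we obtain
$$H_{\beta_1}H_{\beta_2}=C_{\beta_1}C_{\beta_2}\circ(\beta_1\beta_2)(1-x)\circ C'_{\beta_1}C'_{\beta_2}.\tag{5.3}$$
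This is an operator form of Euler's transformation of the hypergeometric function.

Take $\beta_1=\beta|\cdot|^\sigma$ and $\beta_2=\beta|\cdot|^{-\sigma}$. The middle factor of (5.3) does not depend on $\sigma$. For unitary $\eta$, the product $\tau(\eta|\cdot|^\sigma)\tau(\eta|\cdot|^{-\sigma})$ is holomorphic in $|\operatorname{Re}\sigma|<\frac12$. By Stirling's formula it is bounded in $\eta$, locally uniformly in $\sigma$. So both sides of (5.3) extend to holomorphic families of bounded operators on this strip, the left side being defined by its action on the $J_\chi$. The identity persists there.

Finally, for $\psi(x)=e^{2\pi i(x+\bar x)}$ and $\eta(x)=x^\nu\bar x^{\nu'}$, we have
$$\tau(\eta)=i^{\nu-\nu'}(2\pi)^{-\nu-\nu'}\,\frac{\Gamma(\frac12+\nu)}{\Gamma(\frac12-\nu')} .$$
The Gauss multiplication formula therefore gives
$$\tau(\eta^j)=\eta(j)^j\prod_{m=0}^{j-1}\tau\Big(\eta\,|\cdot|^{\frac{2m+1-j}{2j}}\Big).\tag{5.4}$$
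A change of $\psi$ multiplies both sides by the same factor, so (5.4) holds for every $\psi$.

For $j=2$ the shifts are $\pm\frac14$, and for $j=3$ they are $0,\pm\frac13$. Put $\beta=|\cdot|^{-s/j}$ and use (5.3) with $\sigma=\frac14$, respectively $\sigma=\frac13$. Applying (5.4) to both sides, we obtain
$$P_2=\mathscr F_{2,\omega}\circ\omega(1-4x)\circ\mathscr F_{-2,\omega},$$
$$P_3=H_\beta\circ\mathscr F_{3,\omega}\mathscr F_{1,\beta}^{-1}\circ\beta^2(1-27x)\circ\mathscr F_{-1,\beta}^{-1}\mathscr F_{-3,\omega}.$$
Both are abelian. The first is the form taken on $\mathrm{PGL}_2(\mathbb C)$ by Sakellaridis's formula for the symmetric square, and the second gives the formula of §1.4. ∎
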